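\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\rsw}{rsw}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title{The Enriques classification of surfaces enriched by a Brauer class}
\author{Claude}
\date{Autonomous unpublished manuscript}

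\begin{document}

\begin{abstract}
We extend the Enriques classification to maximal orders on surfaces, that is, to surfaces enriched by a Brauer class $\beta$, over an algebraically closed field of any characteristic. The order of $\beta$ is arbitrary, so the ramification may be wild. We show that $\beta$ has Kodaira dimension $-\infty$ exactly when its twelfth plurigenus vanishes, and that for order at least five this happens exactly when $\beta$ is ruled. We also prove abundance and finite generation of the canonical ring.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Italian theory of surfaces culminates in the theorem of Enriques that a surface is birationally ruled if and only if $P_{12}=0$, and in the description of the remaining surfaces by Kodaira dimension. Mumford and Bombieri \cite{Mum,BM} carried the classification over to positive characteristic, where the $P_{12}$-theorem was completed by Catanese and Li \cite{CL}.

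Artin \cite{Art97} asked for a birational classification of noncommutative surfaces. For those which are finite over their centre, this means classifying pairs $(K,\beta)$, where $K$ is the function field of a surface and $\beta\in\Br K$. Artin and de Jong \cite{AdJ} obtained criteria for ruledness, Chan and Ingalls \cite{CI05} set up the minimal model program, and Chan and Kulkarni \cite{CK03,CK05} classified del Pezzo and numerically Calabi--Yau orders. Kodaira dimension was studied further in \cite{GI}, and the minimal model program was taken to arithmetic surfaces in \cite{CI21}, which is our starting point. All of this work assumes that the order of $\beta$ is prime to the characteristic. That hypothesis makes the associated log surface of a terminal pair log terminal, so that the log minimal model program applies.

In this paper we drop the hypothesis, and prove Enriques' theorem in its classical form, with the number $12$ whatever the order of $\beta$. This uniform statement appears to be new even over $\mathbb C$.

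We work over an algebraically closed field $k$ of characteristic $p\geq0$, and fix $\beta\in\Br K$ of order $n$. Let $X$ be a normal projective surface with function field $K$, and let $\Lambda$ be a maximal order on $X$ of class $\beta$. At the generic point of a curve $C$, the radical $J$ of $\Lambda$ satisfies $J^e=\fm_C\Lambda$ for some $e$, and the dual of $\Lambda$ under the reduced trace is $J^{-d}$ for some $d$. We put
\[
\Delta_{X,\beta}=\sum_C \frac de\,C,\qquad K_{X,\beta}=K_X+\Delta_{X,\beta}.
\]
The divisor $K_{X,\beta}$ represents the dualising bimodule of $\Lambda$. For tame ramification $d=e-1$, and we recover the definition in \cite{CI05,CI21}. As there, $(X,\beta)$ is \emph{terminal} if every exceptional curve of every resolution $f\colon Y\to X$ has positive coefficient in $K_{Y,\beta}-f^*K_{X,\beta}$. The \emph{canonical ring} of $\beta$ is
\[
R(\beta)=\bigoplus_{m\geq0}\ \bigcap_X H^0(X,\lfloor mK_{X,\beta}\rfloor),
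\]
where the intersection is taken in $(\Omega^2_K)^{\otimes m}$ over all smooth projective $X$ with function field $K$. It can be computed on any one terminal $X$. The dimensions $P_m(\beta)$ of its graded pieces are the \emph{plurigenera}, and their growth defines the Kodaira dimension $\kappa(\beta)$.

The ramification curve has to be replaced by the \emph{conductor}
\[
A_\gamma=\sum_{C}\bigl(1+\sw_C(\gamma)\bigr)\,C\qquad(\gamma\in\Br K).
\]
Here the sum is over the curves where $\gamma$ ramifies, and $\sw$ is Kato's Swan conductor, which vanishes in the tame case. We say $\beta$ is \emph{ruled} if $X$ can be chosen to be a $\bP^1$-bundle on whose fibres $A_\beta$ has degree at most $2$. These classes are described in Proposition~\ref{prop:ruled}. We say $\beta$ is \emph{special} if $X$ can be chosen so that one of the following holds:
\begin{itemize}
\item $X$ is a $\bP^1$-bundle, $n=2$ and $A_\beta$ has degree $3$ on the fibres;
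\item $X=\bP^2$ and $(n,\deg A_\beta)=(2,4)$, $(2,5)$ or $(3,4)$;
\item $X=\bP^2$, $n=4$, $\deg A_\beta=4$ and $\deg A_{2\beta}=3$.
\end{itemize}

\begin{theorem}\label{thm:introP12}
The following are equivalent.
\begin{enumerate}
\item $P_{12}(\beta)=0$.
\item $\kappa(\beta)=-\infty$.
\item $\beta$ is ruled or special.
\end{enumerate}
In particular, a Brauer class of order at least $5$ is ruled if and only if $P_{12}(\beta)=0$.
\end{theorem}

Bielliptic surfaces with $\beta=0$ show that $12$ cannot be replaced by a smaller number. The other half of the classification is an abundance theorem.

\begin{theorem}\label{thm:introAbundance}
The ring $R(\beta)$ is finitely generated. If $\kappa(\beta)\geq0$, then there is a smooth terminal pair $(X,\beta)$ with $K_{X,\beta}$ semiample, and the following hold.
\begin{enumerate}
\item If $\kappa(\beta)=0$, then $12K_{X,\beta}\sim0$, and either $\beta$ is unramified or $n\in\{2,3,4,6\}$.
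\item If $\kappa(\beta)=1$, then $K_{X,\beta}$ defines a fibration. Either its fibres have arithmetic genus one and contain all the ramification curves, or its general fibre is $\bP^1$ and $n\in\{2,3,4,6\}$.
\item If $\kappa(\beta)=2$, then $\operatorname{Proj}R(\beta)$ has at worst rational double points.
\end{enumerate}
\end{theorem}

For tame classes, semiampleness follows from log abundance, and (1) should be compared with \cite{CK05}. Log abundance does not apply to wild classes, as the most familiar example shows.

\begin{example}\label{eg:Weyl}
Let $p>0$. The Weyl algebra is Azumaya over its centre $k[x,y]$, and up to sign its class is the $p$-symbol $\beta=[xy,y)$. Along the line at infinity $\ell\subset\bP^2$, the Swan conductor is $2$. The results below show that $(\bP^2,\beta)$ is terminal and that $\Delta_{\bP^2,\beta}=3(1-\frac1p)\ell$. The associated log surface is not even log canonical.
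\end{example}

Our substitute for log terminality comes from a conductor-discriminant formula.

\begin{theorem}\label{thm:introFormula}
We have $\Delta_{X,\beta}=\frac1n\sum_{j=0}^{n-1}A_{j\beta}$.
\end{theorem}

This local statement is closely related to Yamazaki's work \cite{Yam}, which describes the reduced norm on the unit filtration in terms of the Swan conductors of the multiples of $\beta$. We give a direct proof. Its use is that it writes $K_{X,\beta}$ as an average of the integral divisors $K_X+A_{j\beta}$. Each of these is non-negative on the curves where $j\beta$ ramifies, because the refined Swan conductor of a Brauer class on a surface is a form of top degree. This keeps the minimal model program among smooth surfaces. It does the same for the truncated sum $\sum_{j=0}^{11}(K_X+A_{j\beta})$, and running the program for that divisor is what removes the dependence on $n$.

The local theory of Section~\ref{sec:formula} applies equally to the arithmetic surfaces of \cite{CI21}. Our global results are for algebraically closed $k$ only, and we end with an example showing that Theorem~\ref{thm:introP12} is false over finite fields.

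\begin{notation}
A \emph{model} is a smooth projective surface with function field $K$. Curves are irreducible unless we say otherwise. Pull-backs from normal surfaces are taken in Mumford's sense, and $\equiv$ denotes numerical equivalence. We use purity and other basic properties of Brauer groups freely, see \cite{CTS}.
\end{notation}

\section{The conductor-discriminant formula}\label{sec:formula}

In this section only, $K$ is a field of any characteristic, complete for a discrete valuation $v$, with uniformiser $\pi$. Its residue field $\kappa$ has characteristic $p>0$ and $[\kappa:\kappa^p]=p$. Finite extensions of $K$ are fields of the same kind. We extend $v$ to them and to division algebras without renormalising, and we measure all conductors with $v$.

Let $D$ be a finite separable extension of $K$ or a central division algebra, with (reduced) trace $\Tr$. Following \cite{Hyo} in the case of fields, its \emph{depth} is
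\[
\tau(D/K)=\min_{y\neq0}\ \bigl(v(\Tr y)-v(y)\bigr).
\]
The minimum is attained at an element of trace $1$. Multiplying such elements shows that depth is additive in towers.

\begin{lemma}\label{lem:different}
Let $v(\pi)=1$, and let $d,e$ be the invariants of a maximal order of class $\beta\in\Br K$. Let $K'$ be the completed maximal unramified extension of $K$, and $D'$ the division algebra of $\beta_{K'}$. Then $d/e=1-1/e+\tau(D'/K')$.
\end{lemma}
\begin{proof}
Write $\tau=\tau(D'/K')$. The trace maps $\{y\in D':v(y)\geq r\}$ onto $\{x\in K':v(x)\geq r+\tau\}$. So the dual of the maximal order of $D'$ is $\{v>-1-\tau\}$, and its invariants satisfy $d'/e'=1-1/e'+\tau$. Now extend scalars in a maximal order of class $\beta$ to $K'$. The residue extension is separable, so the radical extends to the radical. We obtain a hereditary order with the same $d$ and $e$. If it has $t$ blocks in the normal form of \cite[\S39]{Rei}, then $e=te'$ and $d=td'+t-1$, which gives the result.
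\end{proof}

We next recall what we need from Kato's theory. Write $H^q(K)=H^q(K,\bQ/\bZ(q-1))$, so $H^2(K)=\Br K$. Let $\Omega^q=\Omega^q_{\cO_K}(\log)\otimes\kappa$. Thus $\Omega^1$ has dimension two and $\Omega^2$ has dimension one. Let $\tilde K$ be the completion of $K(T)$ for the Gauss valuation. For $f\in\kappa$, let $\chi_{fT}\in H^1(\tilde K)$ be the unramified character given by $X^p-X=fT$. There is an injective homomorphism
\[
\Omega^q\to H^{q+1}(\tilde K),\qquad
\omega=f\dlog a_1\wedge\dots\wedge\dlog a_q\longmapsto[\omega]=\{\chi_{fT},a_1,\dots,a_q\}.
\]
For this and for (K1) and (K2), see \cite[\S\S5--6]{Kat89}. For (K3), see \cite[\S4, Lemma~5]{Kat79} and \cite[\S2]{Yam}.
\begin{enumerate}
\item[(K1)] The Swan conductor of $\xi\in H^q(K)$ is the least $r\geq0$ such that $\{\xi,1+y\}=0$ for all $y\in\tilde K$ with $v(y)>r$. It is zero exactly when the $p$-part of $\xi$ is split by an unramified extension. We then call $\xi$ \emph{tame}, and otherwise \emph{wild}. Extensions with ramification index one and separable residue extension do not change the Swan conductor.
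\item[(K2)] If $\sw(\xi)=r>0$, there is a non-zero $\rsw(\xi)\in\pi^{-r/v(\pi)}\Omega^q$, the \emph{refined Swan conductor}, such that $\{\xi,1+cT\}=[c\rsw(\xi)]$ for all $c\in K$ with $v(c)\geq r$.
\item[(K3)] A wild class of order $p$ in $\Br K$ has index $p$.
\end{enumerate}

The graded ring $\gr K=\kappa[\pi^{\pm1}]$ has rank $p^2$ over $(\gr K)^p$. Call $a,b\in K^\times$ a \emph{basis} of $K$ if their leading forms generate $\gr K$ over $(\gr K)^p$, or equivalently if $\dlog a\wedge\dlog b\neq0$ in $\Omega^2$. Since $\Omega^2$ is a line, (K2) shows that for any wild $\gamma\in\Br K$ and any basis, there is $c\in K$ with
\begin{equation}\label{eq:test}
v(c)=\sw(\gamma),\qquad\{\gamma,1+cT\}=\{\chi_T,a,b\}\neq0 .
\end{equation}

Until the end of the proof of Theorem~\ref{thm:depth}, we assume that $\kappa$ is separably closed. Then $\Br K$ is $p$-primary and its non-zero elements are wild. By (K3) and induction, index equals order.

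Let $K'=K(\pi^{1/l})$ with $p\nmid l$. Such a \emph{tame extension} does not change the Swan conductor of a Brauer class. It cannot drop, as restriction is injective on $p$-primary cohomology. It cannot rise, as one sees by writing \eqref{eq:test} over $K'$ for a basis of $K$ and corestricting. The depth of a division algebra $D$ is also unchanged, since the summands of $D\otimes K'=\bigoplus_{i<l}D\pi^{i/l}$ have disjoint sets of values.

The elements of $D$ which attain the depth form an open set, so one of them generates a separable maximal subfield $M$. Then $\tau(M/K)=\tau(D/K)$, and we call $M$ \emph{optimal}. After a tame extension, the Galois closure of $M$ has $p$-power degree, so $M/K$ is a tower of cyclic extensions of degree $p$.

Consider such an extension $L/K$ of degree $p$, with norm $N$, and put
\[
\delta=\tau(L/K),\qquad u=\frac{p\,\delta}{p-1}.
\]
Choose $z\in L$ whose leading form generates $\gr L$ over $\gr K$, and let $a=Nz$. On leading forms $N$ is the $p$-th power map, so $(\gr L)^p=(\gr K)^p[a]$. Thus $a$ belongs to a basis $a,b$ of $K$, and then $z,b$ is a basis of $L$. Let $e_i(y)$ be the $i$-th elementary symmetric function of the conjugates of $y$. For $0<i<p$ it is a sum of traces of products of $i$ conjugates. Hence for $y$ in $L$ or $\tilde L$,
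\begin{equation}\label{eq:symmetric}
v(e_i(y))\geq i\,v(y)+\delta\quad(0<i<p),\qquad v(e_p(y))=p\,v(y).
\end{equation}

\begin{lemma}\label{lem:basechange}
Let $\gamma\in\Br K$. Then $\sw(\gamma_L)\geq\sw(p\gamma)$. If $\sw(\gamma)\geq u$, then $\sw(\gamma_L)\leq\sw(\gamma)-\delta$, with equality when $\sw(\gamma)>u$.
\end{lemma}
\begin{proof}
The first assertion holds since $\{\gamma_L,1+cT\}$ corestricts to $\{p\gamma,1+cT\}$ for $c\in K$.

Let $r=\sw(\gamma)\geq u$ and $r'=\sw(\gamma_L)$. For the upper bound we may assume $r'>0$. Choose $c\in L$ as in \eqref{eq:test} for the basis $z,b$. Corestriction gives $\{\gamma,N(1+cT)\}=\{\chi_T,a,b\}\neq0$. By (K1) and \eqref{eq:symmetric}, $\min(r'+\delta,pr')\leq r$. As $r/p\leq r-\delta$, we get $r'\leq r-\delta$.

Now let $r>u$, and choose $c\in K$ as in \eqref{eq:test} for $\gamma$. Pick $y\in L$ with $\Tr y=1$ and $v(y)=-\delta$. For $x\in\tilde K$ with $v(x)\geq r$, we have $N(1+xy)=1+x+\sum_{i\geq2}e_i(y)x^i$, and the terms of the sum have value greater than $r$ by \eqref{eq:symmetric}. Hensel's lemma gives $x$ with $v(x)=r$ and $N(1+xy)=1+cT$. Then $\{\gamma_L,1+xy\}$ has non-zero corestriction, so $r'\geq v(xy)=r-\delta$.
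\end{proof}

\begin{lemma}\label{lem:degreep}
Suppose $L$ is an optimal subfield of a division algebra $D$ of degree $p$ and class $\gamma$. Then $\sw(\gamma)\geq u$.
\end{lemma}
\begin{proof}
Since $(p-1)u=p\delta\in v(K^\times)$, we may assume after a tame extension that $u\in v(K^\times)$. Let $\psi\in H^1(K)$ define $L$.

We first show $\sw(\psi)\geq u$, by checking that $1+cT$ is not a norm from $\tilde L$ when $v(c)=u$. Otherwise $1+cT=N(1+y)$ with $v(y)>0$. By \eqref{eq:symmetric}, $v(y)=u/p$ and $cT$ has the same leading form as $\Tr y+y^p$. Regard leading forms as rational functions of $T$. The trace is $\tilde K$-linear, so it does not increase the order of a pole at $T=\infty$. Thus if $y$ has a pole of order $h\geq1$ there, $\Tr y+y^p$ has one of order $ph$, and if $y$ has no pole, neither does $\Tr y+y^p$. But $cT$ has a simple pole.

Write $\gamma=\{\psi,b\}$. We claim $a,b$ is a basis. If not, the leading form of $b$ lies in $(\gr L)^p$, and after dividing $b$ by a norm we have $v(b-1)>0$. The standard generator $w$ of the cyclic algebra $D$ satisfies $w^p=b$, so $v(w-1)>0$, and $\Tr(Lw)=0$. If $y\in L$ attains the depth of $D$, then $y(1-w)$ has the same trace as $y$ and larger value. This is impossible.

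Finally, take $c$ with $v(c)=\sw(\psi)$ and put $\omega=c\rsw(\psi)\neq0$. Since $a$ is a norm, $\{\psi,a\}=0$, so $\omega\wedge\dlog a=0$ by (K2). Hence $\omega\wedge\dlog b\neq0$, and $\{\gamma,1+cT\}=\pm[\omega\wedge\dlog b]\neq0$. Therefore $\sw(\gamma)\geq\sw(\psi)\geq u$.
\end{proof}

\begin{theorem}\label{thm:depth}
Let $D$ be the division algebra of $\beta\in\Br K$, and let $S(\beta)$ be the average of $\sw$ over the group $\langle\beta\rangle$. Then $\tau(D/K)=S(\beta)$.
\end{theorem}
\begin{proof}
Let $L/K$ be any cyclic extension of degree $p$, and let $H\subseteq\langle\beta\rangle$ be the subgroup on which $\sw\leq u$. By Lemma~\ref{lem:basechange}, restriction to $L$ lowers the conductor of a class outside $H$ by $\delta$, while
\[
\sum_{\gamma\in H}\bigl(\sw(\gamma)-\sw(\gamma_L)\bigr)\leq\sum_{\gamma\in H}\bigl(\sw(\gamma)-\sw(p\gamma)\bigr)\leq\sum_{\gamma\in H\smallsetminus pH}\sw(\gamma)\leq|H|\,\delta .
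\]
So $S(\beta_L)\geq S(\beta)-\delta$. We make a tame extension and apply this to each step in the tower for an optimal subfield $M$. As $M$ splits $\beta$, we get $S(\beta)\leq\tau(M/K)=\tau(D/K)$.

We prove the reverse inequality by induction on the order $n$ of $\beta$, the case $n=1$ being trivial. The class $\gamma_0=\frac np\beta$ has index $p$. After a tame extension, its division algebra has an optimal cyclic subfield $L$. Every non-zero $\gamma\in\langle\beta\rangle$ has $\gamma_0$ as a multiple, so $\sw(\gamma)\geq u$ by Lemma~\ref{lem:degreep}. On restriction to $L$, the conductors of the $p-1$ non-zero multiples of $\gamma_0$ drop by at least $u$. Those of the other $n-p$ non-zero classes drop by at least $\delta$, by Lemma~\ref{lem:basechange}. Hence $S(\beta_L)\leq S(\beta)-\delta$.

The index of $\beta_L$ is at most $n/p$, so $L$ embeds in $D$, and its centraliser $D'$ is the division algebra of $\beta_L$. On $D'$ we have $\Tr_{D/K}=\Tr_{L/K}\circ\Tr_{D'/L}$. Thus $\tau(D/K)\leq\delta+\tau(D'/L)=\delta+S(\beta_L)\leq S(\beta)$.
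\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introFormula}]
Complete the function field at a curve $C$. By Tsen's theorem, a class is unramified along $C$ exactly when it vanishes in the completion. In characteristic zero the theorem is the usual formula $d=e-1$, with $e$ the order of the residue. In characteristic $p$, Lemma~\ref{lem:different} and Theorem~\ref{thm:depth} give
\[
\frac de=1-\frac1e+\frac1n\sum_{j=0}^{n-1}\sw_C(j\beta).
\]
It remains to see that $e$ is the order of $\beta$ over the completion. Let $D$ be the corresponding division algebra. Its residue algebra is a field by Tsen's theorem, of degree $f$ say, and is a simple extension of $k(C)$ because $[k(C):k(C)^p]=p$. Lifting a generator gives $f\leq\deg D$, and a uniformiser of $D$ gives $e\leq\deg D$. As $ef=(\deg D)^2$, we have $e=\deg D$. Finally, index equals order over the completion and its finite extensions. By induction it suffices to check this for prime order. There it follows from (K3) for wild classes, and tame classes have the form $\{\chi,\pi\}$ with $\chi$ unramified of the same order.
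\end{proof}

\section{Positivity of the conductor}\label{sec:positivity}

In this section, we study how the conductor of a single class $\gamma\in\Br K$ behaves under blowing up. On a model $X$, put
\[
Z_\gamma=Z_\gamma(X)=K_X+A_\gamma .
\]
By (K1), the classes whose conductor along $C$ is at most a given number form a group. Thus
\begin{equation}\label{eq:group}
A_{j\gamma}\leq A_\gamma,\qquad A_{\gamma+\gamma'}\leq\max(A_\gamma,A_{\gamma'}).
\end{equation}
If $f\colon Y\to X$ is the blowup at $x$ and the exceptional curve $E$ has coefficient $a_E$ in the conductor, then
\begin{equation}\label{eq:nu}
Z_\gamma(Y)=f^*Z_\gamma(X)-\nu_xE,\qquad\nu_x=\mult_xA_\gamma-1-a_E=Z_\gamma(Y).E .
\end{equation}

Our main input is Kato's integrality theorem. It is \'etale local, so the normal crossings in it need not be simple.

\begin{theorem}[{\cite[Theorem~7.1, Proposition~7.3]{Kat89}}]\label{thm:Kato}
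Let $X$ be a smooth surface or $\operatorname{Spec}k[[s,t]]$. Let $\gamma$ be unramified outside a normal crossing divisor $\Gamma$, and put $R=\sum_C\sw_C(\gamma)C$. Then the refined Swan conductors of $\gamma$ along the components of $R$ glue to a regular section of $\cO(K_X+\Gamma+R)$ on the reduced curve $\Supp R$.
\end{theorem}

Suppose $\Supp A_\gamma$ has simple normal crossings, and let $x$ be a point of a ramification curve $C$. We define an integer $\mu_C(x)$. If $\gamma$ is wild along $C$, it is the order of vanishing at $x$ of $\rsw_C(\gamma)$ as a section of $\cO_C(Z_\gamma)$. If $\gamma$ is tame along $C$, it has a non-zero residue $\chi\in H^1(k(C),\bQ/\bZ)$, and we put
\[
\mu_C(x)=\bigl((A_\gamma-C).C\bigr)_x-a_x(\chi),
\]
where $a_x(\chi)$ is the Artin conductor of $\chi$ at $x$.

\begin{lemma}\label{lem:mu}
In this situation:
\begin{enumerate}
\item $\mu_C(x)\geq0$;
\item $\sum_{x\in C}\mu_C(x)\leq Z_\gamma.C$;
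\item blowing up $x$ replaces $\mu_C(x)$ by $\mu_C(x)-\nu_x$ on the strict transform of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (3) follows from \eqref{eq:nu}. For wild $C$, parts (1) and (2) follow from Theorem~\ref{thm:Kato}. So let $C$ be tame, of genus $g$.

Choose parameters at $x$ so that $C$ is $s=0$ and the ramification lies in $st=0$, and pass to $k[[s,t]]$. Regard $\chi$ as a character of $k((t))$. The class $\gamma-\{\chi,s\}$ ramifies only on $t=0$. Suppose $\sw_x(\chi)$ exceeded the Swan conductor of $\gamma$ along $t=0$. Then the refined Swan conductor of $\gamma-\{\chi,s\}$ would be $\pm\rsw(\chi)\wedge\dlog s$. This has a pole at $s=0$, contradicting Theorem~\ref{thm:Kato} for $\Gamma=\{t=0\}$. Part (1) follows if $\gamma$ ramifies on $t=0$. If it does not, we have shown that the $p$-part of $\chi$ is unramified at $x$. The rest of $\chi$ is unramified there by the Artin--Mumford complex \cite{AM}, so (1) holds again.

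By adjunction, $Z_\gamma.C-\sum_x\mu_C(x)=2g-2+\sum_xa_x(\chi)$. This is non-negative because $\bA^1$ has no non-trivial tame \'etale cover.
\end{proof}

\begin{proposition}\label{prop:positivity}
Let $X$ be any model. Then $Z_\gamma.C\geq0$ for every ramification curve $C$ of $\gamma$, and $\nu_x\geq0$ for every $x\in\Supp A_\gamma$.
\end{proposition}
\begin{proof}
Suppose the first assertion holds on the blowup $Y$ of $X$ at $x$. If $x\in\Supp A_\gamma$, then $\nu_x\geq0$: when $E$ is ramified $\nu_x=Z_\gamma(Y).E\geq0$, and otherwise $\nu_x=\mult_xA_\gamma-1$. For a ramification curve $C\subset X$ with strict transform $C'$, we get
\[
Z_\gamma(X).C=Z_\gamma(Y).C'+\nu_x\mult_xC\geq0 .
\]
So the first assertion descends from $Y$ to $X$. It holds on an embedded resolution of $\Supp A_\gamma$ by Lemma~\ref{lem:mu}, hence on all models. The second assertion then follows as above.
\end{proof}

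In particular, for every $\gamma$ and every curve $C$ on a model,
\begin{equation}\label{eq:key}
K_X.C\geq0\quad\Longrightarrow\quad Z_\gamma.C\geq0,
\end{equation}
since $A_\gamma.C\geq0$ when $C$ is not a ramification curve.

\section{Terminal resolutions and contractions}\label{sec:MMP}

In this section, we set up the minimal model program in the form needed later. The first result is modelled on Kato's construction of clean models for characters \cite{Kat94}.

\begin{proposition}\label{prop:resolution}
There is a model $X$ such that $(X,\beta)$ is terminal.
\end{proposition}
\begin{proof}
Fix $\gamma\in\langle\beta\rangle$ and a model on which $\Supp A_\gamma$ has simple normal crossings. Call $x\in\Supp A_\gamma$ \emph{bad} if $\mu_C(x)>0$ for every ramification curve $C$ through $x$. There are finitely many bad points. By Lemma~\ref{lem:mu} and Proposition~\ref{prop:positivity},
\begin{equation}\label{eq:squeeze}
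0\leq\nu_x\leq\mu_C(x)
\end{equation}
for every ramification curve $C$ through $x$. So $\nu_x=0$ at the points of $\Supp A_\gamma$ which are not bad. Off $\Supp A_\gamma$, the exceptional curve is unramified and $\nu_x=-1$.

If $\nu_x=0$, then the exceptional curve $E$ contains no bad point. This follows from Lemma~\ref{lem:mu}(2) when $E$ is ramified. Otherwise $\mult_xA_\gamma=1$, so $x$ lies on a single tame curve $C$. Then $\mu_C(x)=0$, and this persists on the strict transform.

We claim that repeatedly blowing up the bad points removes them all. If not, there is an infinite sequence of bad points $x_i$, with $x_{i+1}$ on the exceptional curve $E_i$ over $x_i$. We have just seen that $\nu_i=\nu_{x_i}$ is positive. Let $\mu_i$ be the largest of the $\mu_C(x_i)$. At $x_{i+1}$, strict transforms have $\mu\leq\mu_i-\nu_i$, and $E_i$, if ramified, has $\mu\leq\nu_i\leq\mu_i$. So $\mu_i$ is non-increasing, and once it is constant we have $\nu_i=\mu_i$. The strict transforms then have $\mu=0$, so the bad point $x_{i+1}$ lies on no ramification curve other than $E_i$. By \eqref{eq:nu},
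\[
\mult_{x_{i+1}}A_\gamma=\mult_{x_i}A_\gamma-1-\nu_i
\]
for all large $i$, which is absurd.

Once there are no bad points, further blowups create none. We may therefore treat the classes $\gamma\in\langle\beta\rangle$ one after another. On the resulting model $X$ and all its blowups, every $\nu_x$ is at most $0$. Hence $Z_\gamma(Y)\geq f^*Z_\gamma(X)$ for every model $f\colon Y\to X$. By Theorem~\ref{thm:introFormula}, $K_{X,\beta}$ is the average of the $Z_\gamma$, one of which is $Z_0=K_X$. So $K_{Y,\beta}-f^*K_{X,\beta}\geq\frac1n(K_Y-f^*K_X)$, and $(X,\beta)$ is terminal.
\end{proof}

Conversely, if $(X,\beta)$ is terminal then $X$ is smooth. Indeed, on the minimal resolution $Y$, the divisor $K_{Y,\beta}$ is nef over $X$ by \eqref{eq:key}, so no exceptional curve has positive discrepancy.

\begin{lemma}\label{lem:ray}
Let $M$ be a non-empty sum of divisors $Z_\gamma$ on a model $X$. If $M$ is not nef, there is an extremal ray of $\overline{NE}(X)$ on which both $M$ and $K_X$ are negative.
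\end{lemma}
\begin{proof}
Choose an extremal ray $\rho$ with $M.\rho<0$, and suppose $K_X.\rho\geq0$. As $M$ is a positive multiple of $K_X$ plus an effective divisor, some curve $C$ has $C.\rho<0$. Then $C$ spans $\rho$, since $\overline{NE}(X)$ is generated by $C$ and classes which are non-negative on $C$. Now \eqref{eq:key} gives $M.C\geq0$, a contradiction.
\end{proof}

For $m\geq1$, define the integral divisor
\[
L_m=L_m(X)=\sum_{j=0}^{m-1}Z_{j\beta}.
\]
Fix a curve $C$. For each integer $r\geq0$, the $j$ such that $C$ has coefficient at most $r$ in $A_{j\beta}$ form a subgroup $e_r\bZ$ with $e_r\mid n$. The coefficient of $C$ in $L_m-mK_X$ is therefore
\begin{equation}\label{eq:coefficient}
\sum_{r\geq0}\Bigl(m-\Bigl\lceil\frac m{e_r}\Bigr\rceil\Bigr),
\end{equation}
while by Theorem~\ref{thm:introFormula} its coefficient in $\Delta_{X,\beta}$ is $\sum_r(1-1/e_r)$. Hence
\begin{equation}\label{eq:truncation}
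L_m\leq mK_{X,\beta},\qquad\text{with equality if }n\mid m.
\end{equation}

We call $X$ a \emph{Mori model} if it is $\bP^2$ or a $\bP^1$-bundle over a curve. We then write $F$ for a line or a fibre.

\begin{proposition}\label{prop:MMP}
For any model $X$ and $m\geq1$, there is a birational morphism to a model $X'$ such that $H^0(X,L_m)=H^0(X',L_m)$ and either $L_m(X')$ is nef, or $X'$ is a Mori model with $L_m.F<0$. If $m=n$ and $(X,\beta)$ is terminal, then so is $(X',\beta)$.
\end{proposition}
\begin{proof}
Suppose neither alternative holds on $X$. By Lemma~\ref{lem:ray} and Mori's description of extremal rays \cite[Theorem~1.28]{KM}, there is a $(-1)$-curve $E$ with $L_m.E<0$. Let $f\colon X\to X_1$ contract it. Then $L_m(X)=f^*L_m(X_1)+aE$ with $a>0$. So the sections of $L_m$ are unchanged, and for $m=n$ terminality is preserved. We conclude by induction on the Picard number.
\end{proof}

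\section{Ruled Brauer classes}\label{sec:ruled}

In this section, we analyse the second outcome of Proposition~\ref{prop:MMP}. Let $X$ be a Mori model, with base curve $B$ if it is a $\bP^1$-bundle. Put
\[
c=-K_X.F\in\{2,3\},\qquad d_\gamma=A_\gamma.F,\qquad\text{so that}\qquad L_m.F=\sum_{j=0}^{m-1}(d_{j\beta}-c).
\]
A curve is \emph{horizontal} if it meets $F$ positively. On $\bP^2$ this is every curve.

\begin{lemma}\label{lem:lowerbound}
If $\gamma\neq0$, then $d_\gamma\geq c$.
\end{lemma}
\begin{proof}
On $\bP^2$, the class $\gamma$ ramifies on some curve, and Proposition~\ref{prop:positivity} applies. On a $\bP^1$-bundle, suppose $d_\gamma\leq1$. For a suitable coordinate on the generic fibre, $\gamma$ lies in $\Br\bA^1_{k(B)}$ and is tame at infinity. Over the separable closure of $k(B)$ it becomes unramified on $\bP^1$, hence zero. By the Hochschild--Serre spectral sequence for $\bA^1$, it comes from $\Br k(B)=0$.
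\end{proof}

\begin{proposition}\label{prop:ruled}
A non-zero class $\beta$ is ruled if and only if $K=k(B)(t)$ for some curve $B$ and one of the following holds.
\begin{enumerate}
\item $\beta=\{\chi,t\}$ for a character $\chi$ of $k(B)$.
\item On $\bP^1_{k(B)}$, the class $\beta$ ramifies only at one closed point of degree two, where it is tame.
\item $p>0$ and $\beta=[t,b)$ for some $b\in k(B)$ which is not a $p$-th power.
\end{enumerate}
\end{proposition}
\begin{proof}
These classes have $d_\beta=2$. Conversely, suppose $d_\beta=2$ and (2) fails. Then the conductor on the generic fibre is $(0)+(\infty)$ or $2(\infty)$ for some coordinate $t$. In the first case, let $\chi$ be the residue at $0$. Then $\beta-\{\chi,t\}$ vanishes by Lemma~\ref{lem:lowerbound}. In the second case, choose any $b$ which is not a $p$-th power. The refined Swan conductor of $\beta$ at $\infty$ is a $k(B)$-multiple of $t\dlog t\wedge\dlog b$, so it equals that of $[at,b)$ for some $a\in k(B)^\times$. Then $\beta-[at,b)$ is tame at $\infty$, and again vanishes. Now replace $at$ by $t$.
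\end{proof}

In case (1), the division algebra is the quotient ring of the skew polynomial ring $k(B')[z;\sigma]$, where $(B',\sigma)$ is the cyclic cover given by $\chi$. Case (2) is a twisted form of this when the point is separable. In case (3), it is the quotient ring of the ring of differential operators $k(B)(y)[\partial;d/dy]$, where $y^p=b$.

\begin{lemma}\label{lem:plane}
Let $X=\bP^2$. Then $\beta$ is ruled in each of the following cases:
\begin{enumerate}
\item $d_\beta=3$;
\item $d_\beta=4$ and $\beta=\gamma+\gamma'$ with $\gamma,\gamma'\in\langle\beta\rangle$ and $d_\gamma=d_{\gamma'}=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), blow up a point $x\in\Supp A_\beta$. On the resulting $\bP^1$-bundle $Z_\beta\sim-\nu_xE$ with $\nu_x\geq0$, so $d_\beta\leq2$ there.

In (2), we have $A_\beta=\max(A_\gamma,A_{\gamma'})$ by \eqref{eq:group}. So $A_\gamma=Q+\ell$ and $A_{\gamma'}=Q+\ell'$, where $\deg Q=2$ and $\ell,\ell'$ are distinct lines. Blow up $\ell\cap\ell'$. By the argument for (1) and Lemma~\ref{lem:lowerbound}, we now have $d_\gamma=d_{\gamma'}=2$. The two lines have become fibres, so the horizontal parts of $A_\gamma$ and $A_{\gamma'}$ can differ only along $E$. Having the same degree, they agree. Thus $d_\beta=2$.
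\end{proof}

\begin{proposition}\label{prop:MoriFibre}
Suppose $L_m.F<0$ on a Mori model, where $m=n$ or $m=12$. Then $\beta$ is ruled or special.
\end{proposition}
\begin{proof}
If $d_\beta\leq c$ then $\beta$ is ruled, by Lemmas~\ref{lem:lowerbound} and~\ref{lem:plane}(1). So assume $d_\beta>c$. Note that $d_{j\beta}=d_\beta$ for $j$ prime to $n$.

Suppose first that $n\mid m$. Then
\[
\sum_{0\neq\gamma\in\langle\beta\rangle}(d_\gamma-c)<c,
\]
where all terms are non-negative and the $\varphi(n)$ generators each contribute $d_\beta-c$. If $c=2$, this forces $n=2$ and $d_\beta=3$. If $c=3$, we are in one of the special cases, or else $n=6$, $d_\beta=4$ and $d_{2\beta}=d_{3\beta}=3$. In that last case $\beta$ is ruled by Lemma~\ref{lem:plane}(2).

Now suppose $m=12$ and $n\nmid12$. Let $b$ be the number of $j\in\{1,\dots,11\}$ with $d_{j\beta}>c$. By Lemma~\ref{lem:lowerbound},
\begin{equation}\label{eq:count}
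b<c\,\lceil12/n\rceil .
\end{equation}
For $n=5,7,8,9,11$, counting the $j$ prime to $n$ gives $b\geq9,10,6,8,10$ respectively, which violates \eqref{eq:count}. For $n=10$ we have
\[
L_{12}.F=-2c+5(d_\beta-c)+4(d_{2\beta}-c)+(d_{5\beta}-c).
\]
So $c=3$, $d_\beta=4$ and $d_{2\beta}=d_{5\beta}=3$, and $\beta$ is ruled by Lemma~\ref{lem:plane}(2).

It remains to exclude $n>12$. Suppose $l,l'$ are distinct primes with $d_{l\beta}=d_{l'\beta}=c$. If $ll'\beta\neq0$, then by \eqref{eq:group} and Lemma~\ref{lem:lowerbound}, the horizontal parts of $A_{l\beta}$ and $A_{l'\beta}$ both equal that of $A_{ll'\beta}$. Since $l\beta$ and $l'\beta$ generate $\langle\beta\rangle$, this gives $d_\beta=c$, contrary to assumption. So $n\mid ll'$. As $n>12$, at most two of the primes $l=2,3,5,7,11$ can have $d_{l\beta}=c$. Hence $b\geq3$, which violates \eqref{eq:count}.
\end{proof}

\section{The twelfth plurigenus}\label{sec:P12}

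Our goal in this section is to show that $L_{12}$ has a section whenever it is nef. Riemann--Roch will do this on ruled surfaces except in one case, which we treat first.

We use the following classification \cite[Theorem~1.1]{TU}, together with the canonical bundle formula of \cite{BM}. A $\bP^1$-bundle $X$ over an elliptic curve with $-K_X$ nef is of one of the types below. In (b)--(d) there is an elliptic fibration $X\to\bP^1$, whose fibre we denote by $\Phi$.
\begin{enumerate}
\item[(a)] There is no elliptic fibration. Either $X=\bP(\cO\oplus N)$ with $N$ of degree zero and infinite order, or $p=0$ and $X$ is given by the non-split extension of $\cO$ by $\cO$.
\item[(b)] There is at most one multiple fibre.
\item[(c)] All multiple fibres are double, and $2K_X\sim-\Phi$.
\item[(d)] $X=\bP(\cO\oplus N)$ with $N$ of finite order $r\geq2$. The multiple fibres are $r\sigma_0$ and $r\sigma_\infty$, where $\sigma_0,\sigma_\infty$ are the two natural sections, and $K_X\sim-\sigma_0-\sigma_\infty$.
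\end{enumerate}

\begin{lemma}\label{lem:elliptic}
Let $X$ be such a surface. Suppose $K_X.C=0$ for all ramification curves $C$ of $\beta$, and that $L_m$ is nef. Then $X$ has an elliptic fibration. If $m=12$, then $H^0(X,L_{12})\neq0$.
\end{lemma}
\begin{proof}
The curves $C$ with $K_X.C=0$ are numerically proportional to $K_X$. They are thus pairwise disjoint smooth elliptic curves. If $\gamma\in\langle\beta\rangle$ is wild along $C$, then Theorem~\ref{thm:Kato} gives a non-zero section of the degree zero line bundle $\cO_C(Z_\gamma)=\cO_C(\sw_C(\gamma)C)$. Therefore
\begin{equation}\label{eq:normal}
\cO_C(C)^{\otimes\sw_C(\gamma)}\simeq\cO_C .
\end{equation}

Suppose $X$ has type (a). Then the only curves with $K_X.C=0$ are the natural sections, of which there are two in the split case and one in the non-split case. Indeed, any other is disjoint from them and is linearly equivalent to a multiple of $\sigma_0$ plus a pull-back from the base. Restricting to the natural sections shows that $N$ is torsion, or respectively that a multiple of $\sigma_0$ moves in an elliptic pencil. The natural sections are tame, by \eqref{eq:normal} or because $p=0$. So all $d_{j\beta}\leq2$ and $L_m.F<0$, a contradiction.

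Now let $m=12$ and write $L_{12}=12K_X+A$. The components of $A$ are reductions of elliptic fibres, and by \eqref{eq:coefficient} its non-zero coefficients are at least $6$.

In type (b), $L_{12}$ is linearly equivalent to an integer multiple of a single curve. Being nef, it is effective.

In type (c), write $A\sim s\Phi+\sum a_iC_i$, where the $2C_i$ are the double fibres and $a_i$ is the coefficient of $C_i$ in $A$. Nefness says that $s+\sum a_i/2\geq6$, and we need $s+\sum\lfloor a_i/2\rfloor\geq6$. This is clear if at most one $a_i$ is odd. If two are odd, each of them contributes at least $3$.

In type (d), let $a$ be the number of $j\in\{0,\dots,11\}$ with $j\beta$ unramified on $\sigma_0$. Then $a=12$ or $1\leq a\leq6$. By \eqref{eq:normal}, the coefficient of $\sigma_0$ in $A$ is $12-a+rs_0$ for an integer $s_0\geq0$. If $s_0\neq0$ then $s_0\geq6$, because at least six of the classes $j\beta$ are then wild on $\sigma_0$. Define $b$ in the same way for $\sigma_\infty$. We obtain
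\[
L_{12}\sim s\Phi-a\sigma_0-b\sigma_\infty,\qquad\text{where $s=0$ or $s\geq6$.}
\]
Nefness gives $rs\geq a+b$, so $s\geq6$. We need $s\geq\lceil a/r\rceil+\lceil b/r\rceil$. If $r\geq4$, or if $a,b\leq6$, the right side is at most $6$. Otherwise $r\in\{2,3\}$ and one of $a,b$ is $12$, hence divisible by $r$. The inequality then follows from $rs\geq a+b$.
\end{proof}

\begin{theorem}\label{thm:nonvanishing}
If $L_{12}$ is nef on a model $X$, then $H^0(X,L_{12})\neq0$.
\end{theorem}
\begin{proof}
Write $L=L_{12}$. If $\kappa(X)\geq0$, then $H^0(X,12K_X)\neq0$ by the $P_{12}$-theorem for surfaces \cite{CL}, and $L\geq12K_X$. So let $X$ be birationally ruled over a curve of genus $g$.

The divisor $M=L-K_X=\sum_{j=1}^{11}Z_{j\beta}$ is nef, since $L=M+K_X$ would be negative on a ray given by Lemma~\ref{lem:ray}. Also $M\not\equiv0$, as $K_X$ is not nef. Hence $h^2(L)=h^0(-M)=0$, and
\[
h^0(L)\geq1-g+\tfrac12L.M .
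\]
This settles the case $g=0$. For $g\geq1$ we have
\[
2L.M=L^2+M^2-K_X^2\geq-K_X^2\geq8(g-1).
\]
So $h^0(L)>0$ unless $g=1$ and $L.M=L^2=M^2=K_X^2=0$. In that case $X$ is a $\bP^1$-bundle, and $L\equiv tM$ for some $t$ by the Hodge index theorem. Then $-K_X\equiv(1-t)M$ is nef, as $K_X$ is not. The effective divisor $L-12K_X$ has degree zero against $K_X$, so the same is true of each ramification curve. Lemma~\ref{lem:elliptic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introP12}]
If $\beta$ is ruled or special, then Theorem~\ref{thm:introFormula} gives $K_{X,\beta}.F<0$ on the model in question. As $F$ is nef, all plurigenera vanish. So (3) implies (2), which clearly implies (1).

Suppose $P_{12}(\beta)=0$ and choose a terminal model $X$. By \eqref{eq:truncation}, $H^0(X,L_{12})=0$. Apply Proposition~\ref{prop:MMP} with $m=12$. By Theorem~\ref{thm:nonvanishing}, the outcome is a Mori model with $L_{12}.F<0$. Now Proposition~\ref{prop:MoriFibre} gives (3).
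\end{proof}

\section{Abundance}\label{sec:abundance}

In this section, we complete the classification. The argument follows Mumford's study of curves of canonical type \cite{Mum}. The additional point is that wild ramification along such a curve forces its normal bundle to be torsion.

\begin{theorem}\label{thm:abundance}
Suppose $\kappa(\beta)\geq0$ and $K_{X,\beta}$ is nef on a model $X$. Then $K_{X,\beta}$ is semiample. If it is big, the associated normal surface has at worst rational double points.
\end{theorem}
\begin{proof}
Let $L=L_n=nK_{X,\beta}$. Some multiple of $L$ is effective, so we are done if $L\equiv0$. Assume $L\not\equiv0$. If $f\colon X\to X_1$ contracts a $(-1)$-curve on which $L$ has degree zero, then $L=f^*L_n(X_1)$. We may therefore assume there is no such curve.

Suppose $L^2>0$. A curve with $L.C=0$ has $C^2<0$, so $K_X.C\geq0$. By \eqref{eq:key}, all the $Z_{j\beta}.C$ are non-negative, so they all vanish. In particular $K_X.C=0$, and $C$ is a $(-2)$-curve. By \cite{Art62}, these curves contract to rational double points and $L$ descends to a Cartier divisor, which is ample by Nakai's criterion.

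From now on $L^2=0$. It suffices to find a fibration of $X$ over a curve such that $L$ has degree zero on the fibres. An effective multiple of $L$ is then vertical and nef, hence a positive rational combination of fibres. If $h^0(rL)\geq2$ for some $r$, the moving part of $|rL|$ gives such a fibration. Now $L.K_X=-L.\Delta_{X,\beta}\leq0$, and if this is negative we are done by Riemann--Roch. So assume $L.K_X=L.\Delta_{X,\beta}=0$.

Every $K_X$-negative extremal ray is spanned by a $(-1)$-curve, a fibre of a ruling or a line. The degree of $L$ on this curve is at least $1$, by our assumption in the first case and by the Hodge index theorem in the other two. So $K_X+3L$ is nef. It is orthogonal to $L$, whence $K_X\equiv tL$ for some $t\in\bQ$.

Suppose $t\geq0$, and choose an effective $G\sim rL$. For small rational $\epsilon>0$, the nef divisor $K_X+\epsilon G$ is semiample by abundance for log surfaces \cite{Fuj,Tan}. It defines the required fibration.

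Suppose $t<0$. Then $-K_X$ is nef and numerically non-trivial, $K_X^2=0$, and $K_X$ has degree zero on every ramification curve. So $X$ is either rational or a $\bP^1$-bundle over an elliptic curve. Lemma~\ref{lem:elliptic} handles the latter case.

Let $X$ be rational. Riemann--Roch provides $G\in|-K_X|$, and $h^0(\cO_G)=h^1(\cO_G)=1$. Both $G$ and $K_X$ have degree zero on the components of $G$, so $\Gamma=G_{\mathrm{red}}$ is one of the configurations on Kodaira's list of fibres. Assume for a contradiction that $h^0(rG)=1$ for all $r\geq1$. Since $\Delta_{X,\beta}\sim_\bQ sG$ with $s>1$, we then have $\Delta_{X,\beta}=sG$. So $p>0$, and $\beta$ is wild along every component of $\Gamma$ and unramified elsewhere.

We claim $\cO_\Gamma(G)$ is torsion. If $\Gamma$ has additive type, this holds because $\Pic^0\Gamma$ is unipotent and $p>0$. Otherwise $\Gamma$ is a smooth elliptic curve or a nodal cycle, and $G$ is a multiple of $\Gamma$. As $Z_\beta.G=0$, Proposition~\ref{prop:positivity} shows that $Z_\beta$ has degree zero on each component. Hence $A_\beta=a\Gamma$ for some $a\geq2$. The section of Theorem~\ref{thm:Kato} is non-zero on each component, so it trivialises $\cO_\Gamma(Z_\beta)=\cO_\Gamma((a-1)\Gamma)$. This proves the claim.

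The kernel of $\Pic G\to\Pic\Gamma$ is $p$-power torsion, so $\cO_G(rG)\simeq\cO_G$ for some $r\geq1$. Since $H^2(X,(r-1)G)=0$, the sequence
\[
0\to\cO((r-1)G)\to\cO(rG)\to\cO_G\to0
\]
gives $h^1(rG)\geq1$. But $\chi(\cO(rG))=1$ and $h^2(rG)=0$, so $h^0(rG)\geq2$. This contradiction shows that a multiple of $G$, and hence of $L$, moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introAbundance}]
If $\kappa(\beta)=-\infty$ then $R(\beta)=k$. Otherwise, Propositions~\ref{prop:resolution} and~\ref{prop:MMP} give a terminal model $X$ on which $K_{X,\beta}$ is nef. It is semiample by Theorem~\ref{thm:abundance}, which gives finite generation and (3).

Suppose $L_n.F=0$ on some Mori model. Then $\sum_{\gamma\neq0}(d_\gamma-c)=c$, so $d_\beta>c$ and $\varphi(n)\leq3$. Thus $n\in\{2,3,4,6\}$.

If $\kappa(\beta)=0$ then $K_X\equiv-\Delta_{X,\beta}$. If $\beta$ ramifies, $X$ maps birationally to a Mori model, on which $L_n\equiv0$, and the previous paragraph applies. Whether or not $\beta$ ramifies, $12K_{X,\beta}$ is therefore integral. It has a section by Theorem~\ref{thm:introP12}, so it is trivial. This proves (1).

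If $\kappa(\beta)=1$, the general fibre $\Phi$ of the associated fibration satisfies $K_X.\Phi=-\Delta_{X,\beta}.\Phi$. If this is zero, we have the first alternative in (2). Otherwise $\Phi\simeq\bP^1$, and $X$ contracts to a $\bP^1$-bundle with $L_n.F=0$.
\end{proof}

Over a finite field, a residue can be a constant field extension, and Proposition~\ref{prop:positivity} fails. This is what allows the singular terminal points found in \cite{CI21}. It also destroys the $P_{12}$-theorem.

\begin{example}\label{eg:finite}
Let $k_0$ be a finite field of characteristic prime to $10$ which contains a primitive fifth root of unity $\zeta$. Let $Y$ be the K3 surface obtained by resolving the double plane $w^2=z(x^5+y^5+z^5)$. The automorphism $\sigma\colon x\mapsto\zeta x$ multiplies the regular $2$-form by $\zeta$. Let $X=Y/\langle\sigma\rangle$, and let $\Delta$ be $\frac45$ times the branch curve, so that $K_X+\Delta$ pulls back to $K_Y$. This pair is klt, so only finitely many divisors over $X$ are branch curves or exceptional with non-positive discrepancy. Enlarge $k_0$ so that all of these are geometrically irreducible.

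Let $\chi$ be a character of $k_0$ of order $5$, and put $\beta=\{\chi,(x/y)^5\}$. Along a geometrically irreducible divisor, $\beta$ has the same ramification index as $k_0(Y)/k_0(X)$, and along any divisor its index is no larger. So $\Delta_{X,\beta}=\Delta$. Moreover $K_{X',\beta}\geq f^*K_{X,\beta}$ for every resolution $f\colon X'\to X$. For the finitely many divisors above this follows from the smoothness of $Y$, and for the others it is automatic. Therefore $P_m(\beta)=\dim H^0(Y,mK_Y)^\sigma$, which is $1$ if $5\mid m$ and $0$ otherwise. Thus $\kappa(\beta)=0$ although $P_{12}(\beta)=0$.
\end{example}

\begin{thebibliography}{Mum69}

\bibitem[Art62]{Art62} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Art97]{Art97} M.~Artin, \emph{Some problems on three-dimensional graded domains}, in: Representation theory and algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{238}, 1997.

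\bibitem[AdJ04]{AdJ} M.~Artin and A.~J.~de~Jong, \emph{Stable orders over surfaces}, manuscript, 2004.

\bibitem[AM72]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. \textbf{25} (1972).

\bibitem[BM77]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

\bibitem[CL19]{CL} F.~Catanese and B.~Li, \emph{Enriques' classification in characteristic $p>0$: the $P_{12}$-theorem}, Nagoya Math. J. \textbf{235} (2019), arXiv:1703.00293.

\bibitem[CI05]{CI05} D.~Chan and C.~Ingalls, \emph{The minimal model program for orders over surfaces}, Invent. Math. \textbf{161} (2005).

\bibitem[CI21]{CI21} D.~Chan and C.~Ingalls, \emph{The minimal model program for arithmetic surfaces enriched by a Brauer class}, arXiv preprint, 2021.

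\bibitem[CK03]{CK03} D.~Chan and R.~Kulkarni, \emph{Del Pezzo orders on projective surfaces}, Adv. Math. \textbf{173} (2003).

\bibitem[CK05]{CK05} D.~Chan and R.~Kulkarni, \emph{Numerically Calabi--Yau orders on surfaces}, J. London Math. Soc. \textbf{72} (2005), arXiv:math/0402384.

\bibitem[CTS21]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[Fuj12]{Fuj} O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012).

\bibitem[GI21]{GI} N.~Grieve and C.~Ingalls, \emph{On the Kodaira dimension of maximal orders}, Adv. Math. \textbf{392} (2021), arXiv:1611.10278.

\bibitem[Hyo87]{Hyo} O.~Hyodo, \emph{Wild ramification in the imperfect residue field case}, Adv. Stud. Pure Math. \textbf{12} (1987), 287--314.

\bibitem[Kat79]{Kat79} K.~Kato, \emph{A generalization of local class field theory by using $K$-groups, I}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{26} (1979), 303--376.

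\bibitem[Kat89]{Kat89} K.~Kato, \emph{Swan conductors for characters of degree one in the imperfect residue field case}, Contemp. Math. \textbf{83} (1989), 101--131.

\bibitem[Kat94]{Kat94} K.~Kato, \emph{Class field theory, $\mathcal D$-modules, and ramification on higher dimensional schemes, I}, Amer. J. Math. \textbf{116} (1994).

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Mum69]{Mum} D.~Mumford, \emph{Enriques' classification of surfaces in char~$p$, I}, in: Global analysis, University of Tokyo Press, 1969.

\bibitem[Rei75]{Rei} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Tan14]{Tan} H.~Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014).

\bibitem[TU22]{TU} T.~Togashi and H.~Uehara, \emph{Elliptic ruled surfaces over arbitrary characteristic fields}, arXiv:2212.00304.

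\bibitem[Yam98]{Yam} T.~Yamazaki, \emph{Reduced norm map of division algebras over complete discrete valuation fields of certain type}, Compositio Math. \textbf{112} (1998), 127--145.

\end{thebibliography}

\end{document}
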